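# The p-rank of point–hyperplane incidence matrices over ℤ/pᵏℤ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $q=p^k$. We determine the dimension of the $\mathbb F_p$-span of the hyperplanes in $(\mathbb Z/q\mathbb Z)^n$ to within a factor less than $p/(p-1)$, for all $p,k,n$. For $n=2$ we determine it exactly. For fixed $n$ and $q\to\infty$ we show that it is asymptotic to
$$\frac{p^n-1}{(p-1)^n}\cdot\frac{q^n}{n!\,k^{n-1}}.$$
This improves the upper bounds of Łaba–Trainor and Dvir and the lower bounds of Arsovski and Dhar. We also obtain asymptotic formulas for the homogeneous incidence matrices. As an application, the smallest Kakeya set in $(\mathbb Z/p^k\mathbb Z)^n$ has density of order $k^{-(n-1)}$ for fixed $p$ and $n$.

## 1. Introduction

Throughout, $p$ is prime, $k\ge1$, $q=p^k$, $R=\mathbb Z/q\mathbb Z$ and $n\ge2$. Ranks and dimensions are over $\mathbb F_p$ unless stated otherwise. A vector is *primitive* if it is nonzero modulo $p$. Its *class* is then its image in projective space over $\mathbb F_p$.

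Let $\mathcal H^n$ be the span of the indicator functions of the hyperplanes $\{x\in R^n:\langle b,x\rangle=c\}$, with $b$ primitive and $c\in R$. Put
$$h_n(q)=\dim\mathcal H^n .$$
This is the rank of the point–affine hyperplane incidence matrix, denoted $\mathcal A^*_{q,n}$ in [LT].

### Previous results

Classically, $h_n(p)=\binom{p+n-1}{n}$; see [LT, §5]. Łaba and Trainor [LT, Theorems 1.3 and 1.4] proved
$$h_n(q)\le\min\left\{\binom{q+n-1}{n},\ 2n\binom{\lfloor q/2\rfloor+(n-1)(p-1)+n}{n}\right\}.$$
Dvir [Dv] improved this for large $k$, using Dhar's small Kakeya sets [Dh]. For $k=(p^{s+1}-1)/(p-1)$ he proved
$$h_n(q)\le(1-1/p)^{-n}\,q^n/k^{n-1}.$$

The lower bound recorded in [Dv] has order $q^n/(n!\,k^{n+2})$. A better one, $h_n(q)\ge q^n/(n!\,k^n)$, follows from the rank estimate of Arsovski [A] as sharpened by Dhar [Dh, §3], because their matrix has rank $h_n(q)$ (Lemma 6 below). For large $k$, the known bounds therefore differ by a factor of at least $n!\,k$.

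### New results

Let $v$ be the $p$-adic valuation and let $x_+=\max(x,0)$. For $j\in\mathbb N_0=\{0,1,\dots\}$ put
$$w(j)=\sum_{i=1}^jp^{v(i)}.$$
For $\mathbf j\in\mathbb N_0^{n-1}$ write $|\mathbf j|=\sum j_i$ and $w(\mathbf j)=\sum w(j_i)$, and define
$$r_n(q)=\sum_{\mathbf j\in\mathbb N_0^{n-1}}\bigl(q-w(\mathbf j)\bigr)_+ .$$
We use the constants
$$\pi_n=\frac{p^n-1}{p-1},\qquad\theta_n=\frac{\pi_n}{p^{n-1}}<\frac p{p-1},\qquad c_{n,p}=\frac{p^n-1}{(p-1)^n},\qquad\lambda_s=1+s\Bigl(1-\frac1p\Bigr).$$

**Theorem 1.**

(a) For all $p,k,n$, the hyperplanes $a_1x_1+\dots+a_{n-1}x_{n-1}+x_n=c$ span a space of dimension exactly $r_n(q)$, and
$$r_n(q)\le h_n(q)\le\theta_n\,r_n(q).$$
In particular, for every integer $s\ge0$,
$$\frac{q^n}{n!\,\lambda_{k-1}^{n-1}}\le h_n(q)\le\theta_n\frac{\bigl(q+(n-1)(p^s+s)\bigr)^n}{n!\,\lambda_s^{n-1}}.$$

(b) For fixed $n$, as $q=p^k\to\infty$ through any sequence of prime powers,
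$$h_n(q)\sim c_{n,p}\,\frac{q^n}{n!\,k^{n-1}}.$$

(c) For all $p$ and $k$,
$$h_2(q)=\sum_{m\ge0}\sum_{s=0}^p\bigl(q-s-pm-p\,w(m)\bigr)_+ .$$

For example, $h_2(4)=9$, $h_2(8)=30$, $h_2(9)=36$ and $h_2(16)=96$. For fixed $p,n$ and $k\to\infty$, part (b) improves the Łaba–Trainor bound by a factor of order $k^{n-1}$. It improves Dvir's bound by the factor $n!/(1-p^{-n})$, and the best lower bound by the factor $c_{n,p}k$.

Next, let $W_q$ be the matrix $\bigl(\mathbf 1[\langle x,y\rangle=0]\bigr)_{x,y\in R^{n+1}}$. Let $W_q^*$ be its submatrix with $x$ primitive, and $M_q$ its submatrix with both $x$ and $y$ primitive. Up to repeated rows, the first two are the matrices $W_{q,n+1}$ and $W^*_{q,n+1}$ of [DD, LT]. The third has the rank of the point–hyperplane incidence matrix of projective $n$-space over $R$.

**Theorem 2.** For all $p,k,n$,
$$h_n(q)\le\operatorname{rank}M_q\le\operatorname{rank}W_q^*\le\theta_{n+1}h_n(q),$$
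$$r_n(q)\le\operatorname{rank}W_q\le(1-1/p)^{-3}r_n(q).$$
For fixed $n$ and $q\to\infty$,
$$\operatorname{rank}M_q\sim\operatorname{rank}W_q^*\sim\theta_{n+1}h_n(q),\qquad\operatorname{rank}W_q\sim\frac{\theta_{n+1}}{1-p^{-2n}}\,h_n(q).$$

The factor $\theta_{n+1}<2$ replaces the factor $2(k+1)$ of [LT, Proposition 1.5].

A *Kakeya set* in $R^n$ contains a line $a+Rb$ for every primitive $b$. Let $\kappa_n(q)$ be the least size of such a set. Improving on [A], Dhar [Dh] proved
$$\kappa_n(q)\ge q^n\big/\bigl(2(k+\lceil\log_pn\rceil)\bigr)^n,$$
with a better constant when $p>n$. He also constructed sets of size at most $(1-1/p)^{-n}q^n/k^{n-1}$ for $p\ge3$ and $k=(p^{s+1}-1)/(p-1)$. For $n=2$, a lower bound of the same order is due to Dummit and Hablicsek [DH]. We show that the exponent $n-1$ is correct in every dimension.

**Theorem 3.** For all $p,k,n$,
$$\kappa_n(q)\ge\frac{q^n}{2\,(k+\lceil2\log_pn\rceil)^{n-1}}.$$
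For fixed $p$ and $n$,
$$\liminf_{k\to\infty}\frac{k^{n-1}\kappa_n(p^k)}{p^{kn}}=c_{n,p},\qquad\limsup_{k\to\infty}\frac{k^{n-1}\kappa_n(p^k)}{p^{kn}}\le p^{n-1}c_{n,p}.$$

In Section 8 we also answer a question of [LT]: their "fan" test does not characterize $\mathcal H^n$. We do not obtain an exact formula for $h_n(q)$ when $n\ge3$, and we do not decide whether the lower limit in Theorem 3 is a limit.

### Sources of the methods

The power series model and its triangular structure come from Arsovski [A]; see also [Dh]. Here we use one coordinate as the scalar variable and count the full length of each cyclic factor, which gives the exact rank on an affine chart of directions. The orderings we use are in the spirit of Bhargava's $P$-orderings [B] and their projective version [JP]. To pass from one chart to all directions, we use Shearer's inequality [CGFS] for the upper bound and an explicit independent family for the lower bound.

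## 2. Preliminaries

We use the convention $p^{v(0)}=\infty$.

**Lemma 4.** Let $j,s\in\mathbb N_0$.

(a) For $a\in\mathbb Z_p$ we have $\sum_{i=0}^{j-1}p^{v(a-i)}\ge w(j)$, with equality if $a=j$.

(b) We have $w(j)\ge\lambda_sj-(p^s-1)$. If $j<p^{s+1}$, then $w(j)\le\lambda_sj$.

*Proof.* Since $p^{v(x)}=1+\sum_{r\ge1}(p^r-p^{r-1})\mathbf 1[p^r\mid x]$, we have
$$w(j)=j+\sum_{r\ge1}(p^r-p^{r-1})\lfloor j/p^r\rfloor .$$
At least $\lfloor j/p^r\rfloor$ of the numbers $a,a-1,\dots,a-j+1$ are divisible by $p^r$, which gives (a). For (b), use $j/p^r-1\le\lfloor j/p^r\rfloor\le j/p^r$ for $r\le s$. The terms with $r>s$ are nonnegative, and they vanish if $j<p^{s+1}$. ∎

**Lemma 5.** For $X\ge0$ and $\lambda>0$,
$$\frac{X^n}{n!\,\lambda^{n-1}}\le\sum_{\mathbf j\in\mathbb N_0^{n-1}}(X-\lambda|\mathbf j|)_+\le\frac{(X+(n-1)\lambda)^n}{n!\,\lambda^{n-1}}.$$

*Proof.* For $y\in\mathbf j+[0,1)^{n-1}$ and $|y|=\sum y_i$,
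$$(X-\lambda|y|)_+\le(X-\lambda|\mathbf j|)_+\le(X+(n-1)\lambda-\lambda|y|)_+ .$$
Integrate over $[0,\infty)^{n-1}$. ∎

If $q-\lambda_{k-1}|\mathbf j|>0$, then every $j_i<p^k$, so $w(\mathbf j)\le\lambda_{k-1}|\mathbf j|$. Also $w(\mathbf j)\ge\lambda_s|\mathbf j|-(n-1)(p^s-1)$ for all $\mathbf j$. Lemma 5 therefore gives, for every $s\ge0$,
$$\frac{q^n}{n!\,\lambda_{k-1}^{n-1}}\le r_n(q)\le\frac{\bigl(q+(n-1)(p^s+s)\bigr)^n}{n!\,\lambda_s^{n-1}}.\tag{1}$$

### The power series model

Let $\Lambda=\mathbb F_p[[T]]$ and $t=1+T$, and let $\operatorname{ord}$ be the $T$-adic valuation. Since $t^{p^s}=1+T^{p^s}$, the power $t^a$ is defined by continuity for $a\in\mathbb Z_p$, and
$$\operatorname{ord}(t^a-t^{a'})=p^{v(a-a')}.\tag{2}$$

Let $S=\mathbb F_p[z_1^{\pm1},\dots,z_n^{\pm1}]$. For $f\in S$ and $b\in\mathbb Z_p^n$ write
$$f[b]=f(t^{b_1},\dots,t^{b_n})\in\Lambda .$$
For $B\subseteq\mathbb Z_p^n$ we define two spaces:

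- $A_B$ is the ring of functions $B\to\Lambda/(T^q)$ of the form $b\mapsto f[b]$, with $f\in S$.
- $H_B$ is the span of the functions $x\mapsto\mathbf 1[\langle b,x\rangle=c]$ on $R^n$, with $b\in B$ and $c\in R$.

Write $A=A_{\mathbb Z_p^n}$.

**Lemma 6.** We have $\dim A_B=\dim H_B$ and $H_{\mathbb Z_p^n}=\mathcal H^n$. In particular, $\dim A=h_n(q)$.

*Proof.* The ring $\Lambda/(T^q)=\mathbb F_p[t]/(t^q-1)$ has the basis $t^c$, $c\in R$. The space $A_B$ is spanned by the functions $b\mapsto t^{\langle b,x\rangle}$ with $x\in R^n$, and the coefficient of $t^c$ in $t^{\langle b,x\rangle}$ is $\mathbf 1[\langle b,x\rangle=c]$. So the two dimensions are the row rank and column rank of one matrix.

Every $b$ is a multiple of a primitive vector $b'$, and each level set of $\langle b,\cdot\rangle$ is a disjoint union of level sets of $\langle b',\cdot\rangle$. Hence $H_{\mathbb Z_p^n}=\mathcal H^n$. ∎

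## 3. Proof of Theorem 1(a)

**Proposition 7.** For $e\ge0$ let $B_e=\{(p^ea,1):a\in\mathbb Z_p^{n-1}\}$. Then
$$\dim H_{B_e}=\sum_{\mathbf j\in\mathbb N_0^{n-1}}\bigl(q-p^ew(\mathbf j)\bigr)_+ .$$

*Proof.* Put $\tau=t^{p^e}$ and regard elements of $A_{B_e}$ as functions of $a$. The variable $z_n$ gives the constant function $t$, and each $z_i^q$ gives $1$. Thus $A_{B_e}$ is the $\Lambda$-module generated by the monomials in $\tau^{a_1},\dots,\tau^{a_{n-1}}$ with nonnegative exponents. By a unitriangular change of generators, it is also generated by
$$G_{\mathbf j}(a)=\prod_{i=1}^{n-1}\prod_{\mu=0}^{j_i-1}(\tau^{a_i}-\tau^\mu),\qquad\mathbf j\in\mathbb N_0^{n-1}.$$
By (2) and Lemma 4(a), $\operatorname{ord}G_{\mathbf j}(a)\ge p^ew(\mathbf j)$ for all $a$, with equality at $a=\mathbf j$. Hence the functions $T^mG_{\mathbf j}$ with $0\le m<q-p^ew(\mathbf j)$ span $A_{B_e}$ over $\mathbb F_p$.

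Suppose they satisfy a nontrivial relation $\sum c_{\mathbf j}(T)G_{\mathbf j}=0$, where each nonzero $c_{\mathbf j}$ is a polynomial of degree less than $q-p^ew(\mathbf j)$. Choose $\mathbf j$ coordinatewise minimal with $c_{\mathbf j}\ne0$, and evaluate at $a=\mathbf j$. We have $G_{\mathbf j'}(\mathbf j)=0$ unless $\mathbf j'\le\mathbf j$ coordinatewise. So only $c_{\mathbf j}G_{\mathbf j}(\mathbf j)$ remains. Its order is less than $q$, a contradiction.

The spanning set is therefore a basis, and Lemma 6 finishes the proof. ∎

The next lemma is the linear form of Shearer's inequality.

**Lemma 8.** Let $V_1,\dots,V_N$ be subspaces of a finite-dimensional space. Let $\mathcal U$ be a family of subsets of $\{1,\dots,N\}$ that covers each index exactly $d$ times. Then
$$d\,\dim\sum_{i=1}^NV_i\le\sum_{U\in\mathcal U}\dim\sum_{i\in U}V_i .$$

*Proof.* Let $\delta_i=\dim(V_1+\dots+V_i)-\dim(V_1+\dots+V_{i-1})$. If the spaces $V_i$ with $i\in U$ are added in increasing order, then $V_i$ raises the dimension by at least $\delta_i$. Thus $\dim\sum_{i\in U}V_i\ge\sum_{i\in U}\delta_i$. Now sum over $U$. ∎

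For $P\in\mathbb P^{n-1}(\mathbb F_p)$, let $V_P$ be the span of the hyperplanes whose normal vector has class $P$. Then $\mathcal H^n=\sum_PV_P$.

Call the complement of a hyperplane in $\mathbb P^{n-1}(\mathbb F_p)$ a *chart*. For the chart $U=\{b_n\ne0\}$, scaling the normal vectors shows that $\sum_{P\in U}V_P=H_{B_0}$. This space has dimension $r_n(q)$ by Proposition 7. The group $GL_n(R)$ permutes the charts transitively, so every chart gives the same dimension.

There are $\pi_n$ charts, and each point lies in $p^{n-1}$ of them. Lemma 8 yields
$$r_n(q)\le h_n(q)\le\frac{\pi_n}{p^{n-1}}\,r_n(q).$$
Together with (1), this proves Theorem 1(a). ∎

## 4. The plane: proof of Theorem 1(c)

In this section $n=2$. Write each $j\in\mathbb N_0$ as $j=(p+1)m+s$ with $0\le s\le p$, and put
$$u_j=\begin{cases}(s+pm,\,1)&\text{if }s<p,\\(1,\,pm)&\text{if }s=p,\end{cases}\qquad w^*(j)=s+pm+p\,w(m).$$
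If $u_j=(\alpha,\beta)$, let $\ell_j=z_1^\beta z_2^{-\alpha}-1$, so that $\ell_j[b]=t^{\det(b,u_j)}-1$. Define
$$F_j=\prod_{i<j}\ell_i .$$

**Lemma 9.** For all $b\in\mathbb Z_p^2$ we have $\operatorname{ord}F_j[b]\ge w^*(j)$, with equality at $b=u_j$. Also $F_j[u_i]=0$ for $i<j$.

*Proof.* The last statement is clear. By (2),
$$\operatorname{ord}F_j[b]=\sum_{i<j}p^{v(\det(b,u_i))}.$$
Multiplying $b$ by an element of $\mathbb Z_p$ cannot decrease this sum. So we may assume that $b=(\sigma+pa,1)$ with $0\le\sigma<p$, or that $b=(1,pa)$, in which case we put $\sigma=p$.

If $i\not\equiv\sigma\pmod{p+1}$, then $\det(b,u_i)$ is a unit. If $i=(p+1)\mu+\sigma$, it equals $\pm p(a-\mu)$. The indices $i<j$ of the second kind are those with $\mu<m'$, where $m'=m+1$ if $\sigma<s$ and $m'=m$ otherwise. By Lemma 4(a),
$$\operatorname{ord}F_j[b]\ge j-m'+p\,w(m')\ge j-m+p\,w(m)=w^*(j).$$
For $b=u_j$ we have $m'=m=a$, and both inequalities are equalities. ∎

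Consider the chain of ideals $A=F_0A\supseteq F_1A\supseteq\cdots$. By Lemma 9 it reaches $0$. We claim that
$$\dim F_jA/F_{j+1}A=(q-w^*(j))_+ .$$

Let $\xi=z_2$ if $s<p$, and $\xi=z_1$ if $s=p$. Modulo $\ell_j$, the other variable is a power of $\xi$. Hence $F_jA/F_{j+1}A$ is a cyclic $\mathbb F_p[\xi^{\pm1}]$-module generated by $F_j$. Since $\operatorname{ord}(\xi-1)[b]\ge1$ for every $b$, Lemma 9 shows that $(\xi-1)^{(q-w^*(j))_+}$ annihilates this module. This gives the upper bound in the claim.

For the lower bound, note that $\xi[u_j]=t$. Evaluation at $u_j$ therefore maps $F_jA$ onto the ideal of $\Lambda/(T^q)$ generated by $T^{w^*(j)}$, and it kills $F_{j+1}A$. This proves the claim.

Summing over $j$ and applying Lemma 6 proves Theorem 1(c). ∎

## 5. Asymptotics: proof of Theorem 1(b)

The next bound shows that, for large $k$, the $\pi_n$ classes of directions contribute almost independently.

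**Proposition 10.** Let $D=(n-1)(p-1)+1$ and $e(\mathbf j)=D+p|\mathbf j|+p\,w(\mathbf j)$. Then
$$h_n(q)\ge\pi_n\sum_{\mathbf j\in\mathbb N_0^{n-1}}\bigl(q-e(\mathbf j)\bigr)_+ .$$

*Proof.* Let $P_0=[0:\dots:0:1]$, and put
$$E=(z_n-1)\prod_{i=1}^{n-1}\prod_{c=1}^{p-1}(z_i-z_n^c).$$
By (2), $\operatorname{ord}E[b]\ge D$ for all $b$. Equality holds exactly when $b_n$ and all the $b_i-cb_n$ are units, that is, when $b$ is primitive of class $P_0$.

Using the polynomials of Section 4, define
$$\Phi_{\mathbf j,m}=(z_n-1)^m\,E\,\prod_{i=1}^{n-1}F_{(p+1)j_i}(z_i,z_n).$$
Since $u_{(p+1)j}=(pj,1)$ and $w^*((p+1)j)=pj+p\,w(j)$, Lemma 9 gives the following properties.

1. For all $b$, $\operatorname{ord}\Phi_{\mathbf j,m}[b]\ge m+e(\mathbf j)$. The inequality is strict unless $b$ is primitive of class $P_0$.
2. Equality holds at $b=(p\mathbf j,1)$.
3. $\Phi_{\mathbf j',m}[(p\mathbf j,1)]=0$ unless $\mathbf j'\le\mathbf j$ coordinatewise.

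For each $P\in\mathbb P^{n-1}(\mathbb F_p)$ choose $\gamma_P\in SL_n(\mathbb Z)$ taking $P_0$ to $P$. The monomial substitution $z^x\mapsto z^{(\gamma_P^{-1})^{\mathsf T}x}$ turns $\Phi_{\mathbf j,m}$ into an element $\Phi_{P,\mathbf j,m}\in S$ with
$$\Phi_{P,\mathbf j,m}[\gamma_Pb]=\Phi_{\mathbf j,m}[b].$$
It suffices to show that the $\Phi_{P,\mathbf j,m}$ with $m\ge0$ and $m+e(\mathbf j)<q$ are linearly independent in $A$.

Suppose there is a nontrivial relation. Let $L<q$ be the least value of $m+e(\mathbf j)$ among its terms. Among the terms attaining $L$, choose $(P,\mathbf j,m)$ with $\mathbf j$ coordinatewise minimal. Evaluate the relation at $\gamma_P(p\mathbf j,1)$ and take the coefficient of $T^L$.

By property 1, a term $(P',\mathbf j',m')$ can contribute only if $m'+e(\mathbf j')=L$ and $P'=P$. By property 3 and minimality, it must have $\mathbf j'=\mathbf j$, and hence $m'=m$. By property 2, this one term has a nonzero contribution. This is a contradiction. ∎

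Every sequence of prime powers tending to infinity has a subsequence on which $p\to\infty$ or $p$ is constant. It suffices to prove Theorem 1(b) in these two cases.

**Case $p\to\infty$.** Take $s=k-1$ in (1). Then $p^s+s\le2q/p$ and $(1-1/p)k\le\lambda_s\le k$. Also $\theta_n\to1$ and $c_{n,p}\to1$. The result follows from Theorem 1(a).

**Case $p$ fixed, $k\to\infty$.** Take $s=k-\lceil\sqrt k\,\rceil$ in (1). Then $p^s+s=o(q)$ and $\lambda_s\sim\lambda_{k-1}\sim(1-1/p)k$, so
$$r_n(q)\sim\frac{q^n}{n!\,((1-1/p)k)^{n-1}}.\tag{3}$$
Whenever all $j_i<q$, Lemma 4(b) gives $e(\mathbf j)\le D+p(1+\lambda_{k-1})|\mathbf j|$. So for $q\ge D$, Proposition 10 and Lemma 5 give
$$h_n(q)\ge\frac{\pi_n\,(q-D)^n}{n!\,p^{n-1}(1+\lambda_{k-1})^{n-1}}=(1-o(1))\,\theta_nr_n(q).$$
With Theorem 1(a), this shows that
$$h_n(q)\sim\theta_nr_n(q).\tag{4}$$
Since $\theta_n(1-1/p)^{-(n-1)}=c_{n,p}$, Theorem 1(b) follows. ∎

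## 6. Homogeneous matrices: proof of Theorem 2

The relation $\langle x,y\rangle=0$ is preserved when $x$ or $y$ is scaled by a unit. It is also preserved by $(x,y)\mapsto(gx,(g^{-1})^{\mathsf T}y)$ for $g\in GL_{n+1}(R)$. We use these symmetries freely.

### The uniform bounds

Take the rows of $W_q^*$ whose class lies in a given chart of $\mathbb P^n(\mathbb F_p)$. We may assume they are indexed by $x=(x',1)$ with $x'\in R^n$. The column $y=(b,c)$ is then the function $x'\mapsto\mathbf 1[\langle b,x'\rangle=-c]$. By Lemma 6 these columns span $\mathcal H^n$, and the columns with $y$ primitive already do so. Hence $\operatorname{rank}M_q\ge h_n(q)$.

Now apply Lemma 8 to the row spaces of the individual classes. There are $\pi_{n+1}$ charts and each class lies in $p^n$ of them, so
$$\operatorname{rank}W_q^*\le\theta_{n+1}h_n(q).$$

For $1\le j\le k$, the rows of $W_q$ indexed by $p^{k-j}x$ with $x$ primitive have the same rank as $W^*_{p^j}$. The row indexed by $0$ has rank $1=r_n(1)$. The definition of $r_n$ gives $r_n(p^{j-1})\le r_n(p^j)/p$. Therefore
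$$\operatorname{rank}W_q\le\theta_{n+1}\theta_n\sum_{j=0}^kr_n(p^j)\le(1-1/p)^{-3}r_n(q).$$

This proves the uniform bounds, and they imply the asymptotic statements when $p\to\infty$. From now on $p$ is fixed and $k\to\infty$, with $k\ge3$. Write $h=h_n(q)$. By Theorem 1(b), $h_n(q/p)\sim p^{-n}h$.

### The ranks of $M_q$ and $W_q^*$

Split $M=M_q$ into blocks $M_{PQ}$ according to the classes $P$ of $x$ and $Q$ of $y$. A block is zero unless $\langle P,Q\rangle=0$ over $\mathbb F_p$. Call such a pair $(P,Q)$ a *flag*. There are $\pi_{n+1}\pi_n$ flags, and they are all equivalent under the symmetries.

Take $P=[0:\dots:0:1]$ and $x=(px',1)$. The column $y=(b,c)$ vanishes on these rows unless $c=pc'$. In that case $b$ is primitive, and the entry is
$$\mathbf 1[\langle b,x'\rangle+c'\equiv0\bmod q/p].$$
It follows that, for every $P$,
$$\operatorname{rank}\,(M_{PQ})_Q=h_n(q/p),\tag{5}$$
where $(M_{PQ})_Q$ denotes the whole block row. Restricting to $b=(pa,1)$ and applying Proposition 7 with $e=1$ and modulus $q/p$, we see that each flag block has rank
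$$\beta=\sum_{\mathbf j}\bigl(q/p-p\,w(\mathbf j)\bigr)_+=p\,r_n(q/p^2).$$
By (3) and (4), $\pi_n\beta=p^n\theta_nr_n(q/p^2)\sim h_n(q/p)$.

Factor each flag block as $M_{PQ}=U_{PQ}V_{PQ}$ with inner dimension $\beta$. Let $U$ have the block $U_{PQ}$ in block row $P$ and block column $(P,Q)$, and zeros elsewhere. Let $V$ have the block $V_{PQ}$ in block row $(P,Q)$ and block column $Q$, and zeros elsewhere. Then $M=UV$, with inner dimension $\pi_{n+1}\pi_n\beta$.

The matrices $U_{PQ}$ and $M_{PQ}$ have the same column space, so (5) gives $\operatorname{rank}U=\pi_{n+1}h_n(q/p)$. As $M$ is symmetric, the same argument applies to the rows of $V$ and gives the same rank. Sylvester's rank inequality yields
$$\operatorname{rank}M\ge\pi_{n+1}\bigl(2h_n(q/p)-\pi_n\beta\bigr)=(\theta_{n+1}-o(1))h .$$
With the uniform upper bound, we obtain
$$\operatorname{rank}M_q\sim\operatorname{rank}W_q^*\sim\pi_{n+1}h_n(q/p)\sim\theta_{n+1}h.\tag{6}$$

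### The rank of $W_q$

Separating primitive from nonprimitive indices, write
$$W_q=\begin{pmatrix}M&X\\X^{\mathsf T}&Z\end{pmatrix}.$$
Here $(M\ \ X)=W_q^*$. Removing repeated rows and columns shows that $\operatorname{rank}X=\operatorname{rank}W^*_{q/p}$ and $\operatorname{rank}Z=\operatorname{rank}W_{q/p^2}$.

**Claim.** The space $Y=\{\eta:X\eta\in M(\ker X^{\mathsf T})\}$ has codimension $o(h)$.

*Proof.* Let $C$ be the span of the functions
$$f_y(x)=\mathbf 1[\langle x,y\rangle\equiv0\bmod q/p]$$
on primitive vectors $x$, where $y$ is primitive. Then $\dim C=\operatorname{rank}M_{q/p}$. By (6), $C$ has codimension $o(h)$ in the column space of $X$.

Let $C|_P$ be the space of restrictions of functions in $C$ to the class $P$, extended by zero. By (5) and (6) with $q/p$ in place of $q$, the space $C$ has codimension $o(h)$ in $\bigoplus_PC|_P$. So $C_P=C\cap C|_P$ has codimension $o(h)$ in $C|_P$. The number of classes is fixed, so $\bigoplus_PC_P$ has codimension $o(h)$ in the column space of $X$. It remains to show that $C_P\subseteq M(\ker X^{\mathsf T})$.

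Choose $z\in R^{n+1}$ such that $\langle x,z\rangle$ is a unit for $x$ of class $P$. For primitive $y$, let $\nu_y$ be the sum of the $p$ standard basis vectors indexed by $y+c(q/p)z$, $0\le c<p$. The corresponding $p$ columns of $X^{\mathsf T}$ are equal, so $X^{\mathsf T}\nu_y=0$. Counting modulo $p$ the solutions $c$ of $\langle x,y\rangle+c(q/p)\langle x,z\rangle=0$ gives
$$(M\nu_y)(x)=f_y(x)\,\mathbf 1[p\nmid\langle x,z\rangle].$$
Thus $M(\ker X^{\mathsf T})$ contains $f\cdot\mathbf 1[p\nmid\langle\cdot,z\rangle]$ for every $f\in C$. For $f\in C_P$, this product equals $f$. ∎

Projecting the column space of $W_q$ onto the primitive rows gives
$$\operatorname{rank}W_q=\operatorname{rank}W_q^*+\dim\Gamma,\qquad\Gamma=\{X^{\mathsf T}\nu+Z\eta:\ M\nu+X\eta=0\}.$$
By the claim, imposing $\eta\in Y$ lowers $\dim\Gamma$ by $o(h)$. For each $\eta\in Y$ there is a solution $\nu\in\ker X^{\mathsf T}$, and the other solutions differ from it by elements of $\ker M$. So the resulting subspace of $\Gamma$ is $ZY+X^{\mathsf T}(\ker M)$.

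We have $\dim ZY=\operatorname{rank}Z-o(h)$. Also, by (6),
$$\dim X^{\mathsf T}(\ker M)=\operatorname{rank}W_q^*-\operatorname{rank}M=o(h).$$
Consequently
$$\operatorname{rank}W_q=\theta_{n+1}h+\operatorname{rank}W_{q/p^2}+o(h).$$
The sequence $a_k=\operatorname{rank}W_{p^k}/h_n(p^k)$ is bounded, and it satisfies $a_k=\theta_{n+1}+p^{-2n}a_{k-2}+o(1)$. Taking upper and lower limits gives $a_k\to\theta_{n+1}/(1-p^{-2n})$. This proves Theorem 2. ∎

## 7. Kakeya sets: proof of Theorem 3

The following reduction uses roots of unity as in [DD, A] and multiplicities as in [DKSS]. It is essentially the argument of Dhar [Dh], and the case $m=1$ appears in [Dv]. The improvement in Theorem 3 comes from inserting Theorem 1.

**Lemma 11.** If $K\subseteq R^n$ is a Kakeya set and $m$ is a power of $p$, then
$$\binom{m+n-1}{n}|K|\ge h_n(mq).$$

*Proof.* Let $\zeta=e^{2\pi i/q}$ and $I=\{0,\dots,mq-1\}^n$. For each primitive $b\in I$ choose $a(b)$ with $a(b)+Rb\subseteq K$. On the complex span of the monomials $z^x$, $x\in I$, consider the linear map
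$$\Psi:f\longmapsto\Bigl(f\bigl(\zeta^{a_1(b)}t^{b_1},\dots,\zeta^{a_n(b)}t^{b_n}\bigr)\bmod(t^q-1)^m\Bigr)_b ,$$
where $t$ is now a complex variable.

Suppose that all partial derivatives of $f$ of order less than $m$ vanish at $(\zeta^{y_1},\dots,\zeta^{y_n})$ for every $y\in K$. Then each of the polynomials in $t$ above vanishes to order at least $m$ at every $q$-th root of unity, so $\Psi f=0$. This shows that $\operatorname{rank}_{\mathbb C}\Psi\le\binom{m+n-1}{n}|K|$.

Since $(t^q-1)^m$ is monic, the matrix of $\Psi$ in the monomial bases has entries in $\mathbb Z[\zeta]$. Apply the ring homomorphism $\mathbb Z[\zeta]\to\mathbb F_p$ with $\zeta\mapsto1$. Vanishing minors still vanish, so the rank does not increase. The modulus becomes $t^{mq}-1$, and the matrix becomes $\bigl(\mathbf 1[\langle b,x\rangle\equiv c\bmod mq]\bigr)$. This has rank $h_n(mq)$. ∎

### Lower bounds

Put $m=p^s$, and note that
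$$\binom{m+n-1}{n}=\frac{m^n}{n!}\prod_{i=1}^{n-1}\Bigl(1+\frac im\Bigr)\le\frac{m^n}{n!}\,e^{n^2/(2m)}.$$
By Theorem 1(a), $h_n(mq)\ge(mq)^n/\bigl(n!\,(k+s)^{n-1}\bigr)$. Taking $s=\lceil2\log_pn\rceil$ gives the first assertion of Theorem 3, since $e^{1/2}<2$.

Now fix $p,n,s$ and let $k\to\infty$. Lemma 11 and Theorem 1(b) give
$$\liminf_{k\to\infty}k^{n-1}\kappa_n(q)/q^n\ge e^{-n^2/(2p^s)}\,c_{n,p}.$$
Letting $s\to\infty$ shows that the lower limit is at least $c_{n,p}$.

### Upper bounds

We use a version of Dhar's construction [Dh], applied separately to each class of directions. Let $s\ge0$ and suppose that $L=(p^{s+1}-1)/(p-1)\le k-1$.

The residue classes modulo $p^d$, for $0\le d\le s$, form a tree under inclusion with $L$ nodes. List the nodes in post-order, so that each node comes last in a consecutive block consisting of itself and its descendants. Choose integer representatives $c_0,\dots,c_{L-1}$ in this order, and put $c_j=0$ for $j\ge L$. For $u=\sum_{j<k-1}u_jp^j$ with digits $0\le u_j<p$, define
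$$g(u)=\sum_{j<k-1}c_ju_jp^j .$$

Fix $x\in\mathbb Z$, and let $J$ be the position of the leaf $x\bmod p^s$. For $0\le i\le s$, the node $x\bmod p^{s-i}$ has position at least $J+i$, and its block contains position $J$. Its block therefore contains position $J+i$. Hence $J+s\le L-1$ and
$$c_{J+i}\equiv x\pmod{p^{s-i}}\qquad(0\le i\le s).$$
It follows that in the sum
$$xu-g(u)=\sum_j(x-c_j)u_jp^j,$$
every term with $j\ge J$ is divisible by $p^{J+s}$. As $u$ varies, $xu-g(u)$ thus takes at most $p^J$ values modulo $p^{J+s}$. So it takes at most $p^{k-1-s}$ values modulo $p^{k-1}$.

Let $K_0\subseteq R^n$ consist of the points
$$\Bigl(p\bigl(xu^{(1)}-g(u^{(1)})\bigr),\ \dots,\ p\bigl(xu^{(n-1)}-g(u^{(n-1)})\bigr),\ x\Bigr),\qquad x\in R,\quad0\le u^{(i)}<p^{k-1}.$$
This set contains a line in every direction of class $[0:\dots:0:1]$, and $|K_0|\le q\,p^{(k-1-s)(n-1)}$. A union of $\pi_n$ images of $K_0$ under $GL_n(R)$, one for each class, is a Kakeya set. Since $p^{s+1}>(p-1)L$,
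$$\kappa_n(q)\le\frac{\pi_nq^n}{p^{(s+1)(n-1)}}\le c_{n,p}\frac{q^n}{L^{n-1}}.$$

Taking $k=L+1$ and $s\to\infty$ shows that the lower limit is at most $c_{n,p}$. For general $k\ge2$, the largest admissible $L$ satisfies $pL+1\ge k$, which gives the bound on the upper limit. This proves Theorem 3. ∎

## 8. The fan test is not sufficient

Following [LT], let $\Omega^n_d$, for $d<q$, be the span of the functions $\prod_i\binom{x_i}{\alpha_i}\bmod p$ with $\sum\alpha_i\le d$. This space has dimension $\binom{d+n}{n}$, and any product of $d+1$ difference operators annihilates it [LT, Corollary 5.2 and Proposition 5.6].

A *fan* is a set
$$\bigcup_{i=0}^p(L_i\cap Q')\setminus Q .$$
Here $Q\subset Q'$ are cosets of $p^{\ell+1}R^n$ and $p^\ell R^n$ respectively, with $0\le\ell\le k-2$. The $L_i$ are lines meeting $Q$ whose directions $b^{(i)}$ have distinct classes. For $n>2$ there is also a coplanarity condition, which we do not need.

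Łaba and Trainor show that every $f\in\mathcal H^n$ lies in $\Omega^n_{q-1}$ and sums to zero on every fan. They ask whether these conditions are sufficient.

**Corollary 12.** Fix $n\ge2$. For all but finitely many $q=p^k$ with $k\ge2$, some $f\in\Omega^n_{q-1}\setminus\mathcal H^n$ sums to zero on every fan.

*Proof.* Fix $a\in Q$. If $x\in(L_i\cap Q')\setminus Q$, then $(x-a)/p^\ell$ has the class of $b^{(i)}$. So the $p+1$ pieces of a fan are disjoint. The $i$-th piece is invariant under translation by $(q/p)b^{(i)}$. Thus a fan is a disjoint union of sets of the form $\{x+c(q/p)b:0\le c<p\}$.

Let $\tau$ be translation by $b$, acting on $\mathbb F_p$-valued functions. Then
$$\sum_{c=0}^{p-1}\tau^{cq/p}=(\tau^{q/p}-1)^{p-1}=(\tau-1)^{q-q/p}.$$
Hence every function in $\Omega^n_{q-q/p-1}$ sums to zero on every fan. This space has dimension at least $(1-1/p)^nq^n/n!$. By Theorem 1(b), that exceeds $h_n(q)$ for all sufficiently large $q$ with $k\ge2$. ∎
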